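\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Le}{L_\epsilon}

\title{How much does gradient clipping accelerate training?\\
Tight bounds on the value of adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, He, Sra and Jadbabaie proved that gradient clipping can be arbitrarily
faster than fixed-step gradient descent on $(L_0,L_1)$-smooth functions. We
determine the size of this advantage, and how much of it is due to adaptivity.
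Let $\Delta$ be the initial gap and $\epsilon$ the target gradient norm. Put
$B=\Delta(L_0+L_1\epsilon)/\epsilon^2$ and
$\kappa=(L_0+L_1^2\Delta)/(L_0+L_1\epsilon)$. Clipping is known to need
$\Theta(B)$ iterations. We prove that gradient descent with the best
predetermined step sizes needs $\Theta(B\kappa)$, which removes the logarithmic
gap in the original separation. We then show that a momentum method whose
coefficients ignore the observed gradients needs only $O(B\sqrt\kappa)$, and
that every such method needs $\Omega(B\sqrt\kappa)$. With gradient noise of
variance $\sigma^2$, the complexity of momentum methods is
$\Theta(B(\sqrt\kappa+\sigma^2/\epsilon^2))$. Hence adaptivity gains a factor
$\sqrt\kappa$ over momentum with exact gradients, and only a constant factor
once $\sigma^2\ge\sqrt\kappa\,\epsilon^2$.
\end{abstract}

\section{Introduction}

We consider the problem of finding a point with $\|\nabla f(x)\|\le\epsilon$ for
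a nonconvex function $f:\R^d\to\R$, and ask how much is gained by letting the
step size react to the gradient. Motivated by measurements on language models,
\citet{zhang2020} studied this question under the condition
$\|\nabla^2f\|\le L_0+L_1\|\nabla f\|$. Their main result is a separation. Let
$\Delta$ be the initial gap and $M$ the largest gradient norm on the initial
sublevel set. For small $\epsilon$, clipped gradient descent takes
$O(L_0\Delta/\epsilon^2)$ iterations. Gradient descent (GD) with a fixed step
takes $\Omega(L_1M\Delta/(\epsilon^2\log M))$ iterations, and
$O((L_0+L_1M)\Delta/\epsilon^2)$ suffice.

The adaptive side of this comparison is now settled
\citep{vankov2024,liang2026}. The non-adaptive side is less well understood. The
lower bounds known to us hide logarithmic factors, and they concern two
particular methods with constant parameters: GD
\citep{zhang2020,crawshaw2022} and the heavy-ball method \citep{wang2024}. These
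two methods have the same rate up to logarithms, which suggests that only
adaptivity can improve on it. (Appendix~\ref{app:related} discusses more
literature.)

We show that this suggestion is false, and we find the correct rate. The
complexity has three levels, shown in Table~\ref{tab}. For example, if
$L_1\epsilon\ge L_0$ and the gradients are exact, the levels are
$(L_1\Delta/\epsilon)^2$, $(L_1\Delta/\epsilon)^{3/2}$ and $L_1\Delta/\epsilon$.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Class of methods & Exact gradients & Noise of variance $\sigma^2$\\
\midrule
GD with predetermined steps (this paper) & $\Theta(B\kappa)$ & not studied here\\
Non-adaptive momentum (this paper) & $\Theta(B\sqrt\kappa)$
 & $\Theta(B(\sqrt\kappa+\sigma^2/\epsilon^2))$\\
All methods \citep{liang2026} & $\Theta(B)$ & $\Theta(B(1+\sigma^2/\epsilon^2))$\\
\bottomrule
\end{tabular}
\caption{Iteration complexity up to absolute constants. The quantities $B$ and
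$\kappa$ are defined in \eqref{eq:params}.}
\label{tab}
\end{table}

\subsection{Contributions}
\begin{itemize}
\item We remove the logarithm from the lower bound for GD, and extend the bound
from a fixed step to any predetermined schedule (Theorem~\ref{thm:gd}).
\item We give a momentum method that improves on GD by a factor $\sqrt\kappa$
without clipping or normalization (Theorem~\ref{thm:upper}). It needs only
bounded variance and uses one sample per step.
\item We prove a matching lower bound for all momentum methods, including
time-varying and randomized ones (Theorem~\ref{thm:lower}). Up to logarithms, it
extends to all non-adaptive methods with nonnegative coefficients
(Theorem~\ref{thm:conic}).
\item We deduce the value of adaptivity over momentum at every noise level
(Corollary~\ref{cor}).
\end{itemize}

\section{Two scales of curvature}

\begin{definition}[\citealp{zhang2020}]
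A function $f\in C^2(\R^d)$ is $(L_0,L_1)$-smooth if
$\|\nabla^2f(x)\|\le\ell(x):=L_0+L_1\|\nabla f(x)\|$ for all $x$.
\end{definition}

We use the following standard estimates \citep[see][]{zhangjin2020,li2023}.

\begin{lemma}\label{lem:local}
Let $f$ be $(L_0,L_1)$-smooth with $L_0>0$ and $f^*=\inf f>-\infty$.
\begin{enumerate}
\item[(a)] If $L_1\|y-x\|\le\frac12$, then $\ell(y)\le2\ell(x)$,
$\|\nabla f(y)-\nabla f(x)\|\le2\ell(x)\|y-x\|$, and
\[
f(y)\le f(x)+\langle\nabla f(x),y-x\rangle+\ell(x)\|y-x\|^2 .
\]
\item[(b)] $\|\nabla f(x)\|^2\le4\ell(x)(f(x)-f^*)$ and
$\ell(x)\le2L_0+4L_1^2(f(x)-f^*)$.
\end{enumerate}
\end{lemma}

Two curvature scales therefore appear. We define
\begin{equation}\label{eq:params}
\Le=L_0+L_1\epsilon,\qquad \bar L=L_0+L_1^2\Delta,\qquad
B=\frac{\Delta\Le}{\epsilon^2},\qquad \kappa=\frac{\bar L}{\Le}.
\end{equation}
Here $\Le$ bounds the curvature at $\epsilon$-stationary points, and $4\bar L$
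bounds it on the initial sublevel set. The ratio $\kappa$ is large when the
initialization is poor.

Our hard instances need the gradient to reverse over a distance $O(1/L_1)$. In
one dimension the gradient would have to pass through zero, which takes a
logarithmically longer distance. The next lemma avoids this loss by adding a
coordinate that the algorithm never moves in. The weight $\omega$ describes the
curvature that we want to use, in units where $L_1=1$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $A\ge1$, $L_0\ge0$ and $M\in(0,\infty]$. Let $F\in C^2(\R^d)$ and
$\omega:\R^d\to\R$ be positive functions such that $\log\omega$ is
$A$-Lipschitz and
\[
\omega+\|\nabla F\|\le A\min\{M,F\},\qquad \|\nabla^2F\|\le A\omega .
\]
Then there are a constant $C$, depending only on $A$, and a positive
$(CL_0,C)$-smooth function $f$ on $\R^{d+1}$ such that $\|\nabla f\|\le CM$,
$f(x,0)=F(x)$, and
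\[
\nabla f(x,0)=(\nabla F(x),0)\qquad\text{whenever }L_0+\|\nabla F(x)\|\ge\omega(x).
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

\section{Problem setup and algorithms}

Fix $L_0,L_1,\Delta,\epsilon>0$ and $\sigma\ge0$. An \emph{instance} consists of
a function, in any dimension, a starting point $x_0$, and an oracle. They
satisfy the following assumptions.

\begin{assumption}
The function $f$ is $(L_0,L_1)$-smooth and $f(x_0)-\inf f\le\Delta$.
\end{assumption}
\begin{assumption}
At the query point $x_t$ the oracle returns $g_t=\nabla f(x_t)+e_t$. Given $x_t$
and the past, $e_t$ has mean zero and $\E\|e_t\|^2\le\sigma^2$.
\end{assumption}

As in \citet{zhang2020}, the \emph{complexity} of a class of methods is the
least $N$ for which one method of the class achieves
$\min_{t<N}\|\nabla f(x_t)\|\le\epsilon$ with probability at least $1/2$ on
every instance.

The letters $c$ and $C$ denote positive absolute constants. The symbols
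$\lesssim$ and $\asymp$ hide such constants. We assume throughout that $B$
exceeds a sufficiently large absolute constant. Otherwise clipped GD with exact
gradients needs only $O(1)$ steps. From $B\ge1$ we get
$(\Le-L_0)^2\le L_1^2\Delta\Le$, and hence $\kappa\ge1/2$.

\subsection{Non-adaptive algorithms}

We study three nested classes:
\begin{align}
\text{GD with a schedule:}\quad &x_{t+1}=x_t-h_tg_t, && h_t\ge0;\label{eq:gd}\\
\text{momentum methods:}\quad &x_{t+1}=x_t-\textstyle\sum_{s\le t}p_{t,s}\,g_s,
 && p_{t,s}\ge0;\label{eq:mom}\\
\text{conic methods:}\quad &x_t=x_0-\textstyle\sum_{s<t}h_{t,s}\,g_s,
 && h_{t,s}\ge0.\label{eq:conic}
\end{align}
All coefficients are chosen before the run. They may depend on
$L_0,L_1,\Delta,\epsilon,\sigma$ and the dimension. In \eqref{eq:gd} they are
deterministic. In \eqref{eq:mom} and \eqref{eq:conic} they may be random.

Class \eqref{eq:mom} contains the heavy-ball method and Nesterov's method with
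arbitrary schedules for the step size and momentum. It also allows warm-up,
scheduled momentum resets and mini-batches. Class \eqref{eq:conic} further
contains extragradient, iterate averaging and grid search over parallel runs.

Our upper bound uses the following method. Start from $w_0=x_0$ and $v_0=0$,
draw $\xi_t$ independently and uniformly from $[0,1]$, and set
\begin{equation}\label{eq:alg}
x_t=w_t+\xi_tv_t,\qquad d_t=v_t-hg_t,\qquad w_{t+1}=w_t+d_t,\qquad
v_{t+1}=\beta d_t .
\end{equation}
The choice $\xi_t\equiv0$ would give the heavy-ball method, and $\xi_t\equiv1$
Nesterov's method. Each $v_t$ is a nonnegative combination of
$-g_0,\dots,-g_{t-1}$, and
$x_{t+1}-x_t=(1-\xi_t)v_t-hg_t+\xi_{t+1}v_{t+1}$. So \eqref{eq:alg} belongs to
class \eqref{eq:mom}.

\section{Theoretical analysis}

We first recall the benchmark. By Lemma~\ref{lem:local}(a), the clipped step
$x-\nabla f(x)/(2\ell(x))$ decreases $f$ by at least $\epsilon^2/(4\Le)$ while
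$\|\nabla f(x)\|>\epsilon$. Thus clipping needs $O(B)$ exact gradients. The
following result shows that this is optimal.

\begin{theorem}[{\citealp[Lemma 4.4, Theorems 4.5 and 5.1]{liang2026}}]
\label{thm:known}
For every randomized first-order method there is an instance on which, with
probability at least $3/4$, the first $cB(1+\sigma^2/\epsilon^2)$ query points
all have gradient norm above $\epsilon$. Mini-batch normalized SGD has
complexity $O(B(1+\sigma^2/\epsilon^2))$.
\end{theorem}

The proofs of our results are in the appendix. Appendix~\ref{app:ideas}
explains the main ideas.

\subsection{Exact gradients}

We begin with GD, keeping the gradient bound $M$ of \citet{zhang2020}.

\begin{theorem}\label{thm:gd}
Let $\sigma=0$, $M\ge C\epsilon$ and $M^2\le\Delta(L_0+L_1M)$. For every
schedule \eqref{eq:gd} there is an instance on $\R^2$, with $\|\nabla f\|\le M$
everywhere, such that $\|\nabla f(x_t)\|>\epsilon$ for all
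\[
t<c\,\frac{\Delta(L_0+L_1M)}{\epsilon^2}.
\]
Without a bound on the gradient, the complexity of class \eqref{eq:gd} is
$\Theta(B\kappa)$.
\end{theorem}

The proof is in Appendix~\ref{app:gd}. The bound matches the fixed-step upper
bound $O(\Delta(L_0+L_1M)/\epsilon^2)$ of \citet[Theorem 6]{zhang2020}. The
restriction on $M$ is harmless: by Lemma~\ref{lem:local}(b), the largest
gradient norm on the sublevel set always satisfies $M^2\le4\Delta(L_0+L_1M)$.

Momentum does better than every schedule. We state the upper bound with noise,
since one proof covers both settings.

\begin{theorem}\label{thm:upper}
Let $C_1$ be a sufficiently large absolute constant. Run \eqref{eq:alg} with
\[
m=\bigl\lceil C_1(\sqrt\kappa+\sigma^2/\epsilon^2)\bigr\rceil,\qquad
\beta=1-\frac1m,\qquad h=\frac1{m^2\Le},\qquad N=2m\lceil10^6B\rceil .
\]
On every instance, $\min_{t<N}\|\nabla f(x_t)\|\le\epsilon$ with probability at
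least $2/3$.
\end{theorem}

See Appendix~\ref{app:upper} for the proof. Our main lower bound shows that no
other choice of coefficients is faster.

\begin{theorem}\label{thm:lower}
Let $\sigma=0$. For every momentum method \eqref{eq:mom} there is an instance on
which, with probability at least $3/4$, $\|\nabla f(x_t)\|>\epsilon$ for all
\[
t<cB\sqrt\kappa
=c\,\frac{\Delta\sqrt{(L_0+L_1\epsilon)(L_0+L_1^2\Delta)}}{\epsilon^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:conic}
For conic methods \eqref{eq:conic}, the conclusion of Theorem~\ref{thm:lower}
holds for all $t<cB\sqrt\kappa/(\log B\cdot\log(2+\kappa))$.
\end{theorem}

These two theorems are proved in Appendices~\ref{app:lower}
and~\ref{app:conic}.

\begin{remark}
When $\epsilon\le L_0/L_1$ and $L_1^2\Delta\ge L_0$, the complexities of GD,
momentum and clipping are of order
\[
L_1^2\Delta^2\epsilon^{-2},\qquad L_1\sqrt{L_0}\,\Delta^{3/2}\epsilon^{-2},
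\qquad L_0\Delta\,\epsilon^{-2}.
\]
Thus clipping is arbitrarily faster than every momentum method, but the ratio is
the square root of its ratio to GD.
\end{remark}

\subsection{Stochastic gradients}

\begin{corollary}\label{cor}
For every $\sigma\ge0$, the complexity of momentum methods is
$\Theta(B(\sqrt\kappa+\sigma^2/\epsilon^2))$. Its ratio to the complexity of the
class of all first-order methods is
\[
\Theta\Bigl(1+\frac{\sqrt\kappa}{1+\sigma^2/\epsilon^2}\Bigr).
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:upper} gives the upper bound. The exact oracle is admissible
for every $\sigma$, so Theorems~\ref{thm:lower} and~\ref{thm:known} give the two
terms of the lower bound. The ratio follows from Theorem~\ref{thm:known}.
\end{proof}

If $\sigma>0$ and $\epsilon\to0$, the leading term is
$L_0\Delta\sigma^2/\epsilon^4$, which is optimal among all methods and does not
involve $L_1$. In contrast, the leading terms in the bounds for unclipped SGD of
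\citet[Theorem 8]{zhang2020} and \citet{li2023} grow with $L_1$.

\section{Discussion}

The separation of \citet{zhang2020} splits into two factors of $\sqrt\kappa$.
Momentum recovers the first. Within class \eqref{eq:mom} the second cannot be
recovered, and it disappears when noise dominates. These are worst-case
statements with unoptimized constants, and we report no experiments.

Our results fall short of the most general statement one could want, namely the
lower bound $\Omega(B\sqrt\kappa)$ for non-adaptive methods with arbitrary real
coefficients. Our proofs use nonnegativity, and for conic methods they lose two
logarithms. We also do not know whether a deterministic momentum method attains
$O(B\sqrt\kappa)$, or how a prescribed bound $M\ll L_1\Delta$ changes the
complexity of momentum methods.

\appendix

\section{Further related work}\label{app:related}

\textbf{Clipping and normalization.} The upper bounds of \citet{zhang2020} were
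sharpened by \citet{zhangjin2020}, \citet{koloskova2023} and
\citet{vankov2024}. The matching lower bound of \citet{liang2026} builds on
those of \citet{carmon2020} and \citet{arjevani2023} for $L_1=0$.
\citet{jin2026} treats almost surely bounded noise when $L_1=0$.
\citet{crawshaw2025} prove lower bounds for variants of AdaGrad.

\textbf{Non-adaptive methods.} The closest earlier result is that of
\citet{wang2024}. They prove the lower bound $\tilde\Omega(B\kappa)$ for the
heavy-ball method with constant parameters. It does not apply to \eqref{eq:alg},
which evaluates the gradient elsewhere. Like them, we place different obstacles
on different coordinates. \citet{li2023} analyze GD and SGD by stopping the
process when it leaves a sublevel set, and we apply this device to the total
energy. Lower bounds for methods with prescribed coefficients were developed in
the convex setting by \citet{arjevani2016}. Hiding a narrow feature at a random
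place on a line is a familiar device; see \citet{chewi2023}.

\textbf{Randomized momentum.} The gradient at a random point of a segment gives
an unbiased estimate of the change in $f$ along it. We take this idea from
nonsmooth optimization \citep{zhanglin2020,cutkosky2023}, where
\citet{zhangcut2024} combined it with momentum. \citet{hermant2026} use
randomized momentum for functions with Lipschitz Hessian.

\section{Ideas behind the proofs}\label{app:ideas}

This section is informal, and no proof depends on it.

A non-adaptive step must be safe at curvature $\bar L$, which suggests
$h\lesssim1/\bar L$. Momentum multiplies the effective step by $m$, provided the
velocity stays below $1/L_1$. A bound on the energy $f(w)+\|v\|^2/(2h)$ ensures
this. However, discretization can add about $\ell\|v\|^2$ to the energy in each
step, which is more than the weak friction removes. The random evaluation point
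gives this error mean zero.

For the lower bound, we measure the progress of a method by its growth factor
$P_t$ on the saddle $-z^2/2$. About $B$ small saddles, started at geometrically
spaced distances, keep the gradient large as long as $P_t\le2^B$. One further
saddle keeps it large afterwards, but that saddle is unbounded below. We repair
it with narrow walls that raise the function. The first wall has relative width
$1/\sqrt\kappa$ and a random position. A method that doubles $P_t$ in far fewer
than $\sqrt\kappa$ steps on average jumps over the walls without seeing them.

\medskip\noindent
\textbf{Conventions.} We fix a smooth nondecreasing function $S$ with $S=0$ on
$(-\infty,0]$ and $S=1$ on $[1,\infty)$. Replacing $f(x)$ by $af(x/b)$ maps
$(L_0,L_1,\Delta,\epsilon)$ to $(aL_0/b^2,\,L_1/b,\,a\Delta,\,a\epsilon/b)$.
This rescaling preserves $B$, $\kappa$ and each of the three classes of methods.

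\section{Proofs of Lemmas~\ref{lem:local} and~\ref{lem:lift}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Along a unit-speed segment, $\ell$ changes at rate at most $L_1\ell$. By
Gr\"onwall's inequality, $\ell\le e^{1/2}\ell(x)\le2\ell(x)$ on $[x,y]$.
Integrating the Hessian gives (a). Taking $y=x-\nabla f(x)/(2\ell(x))$ in (a)
gives the first part of (b). Multiplying it by $L_1^2$ gives
$\ell^2-2L_0\ell\le(\ell-L_0)^2\le4\ell L_1^2(f-f^*)$, which is the second part.
\end{proof}

For Lemma~\ref{lem:lift} we need dimension-free smoothing. If
$\varphi:\R^d\to\R$ is $K$-Lipschitz and $\eta>0$, there is a smooth
$\tilde\varphi$ with
\begin{equation}\label{eq:LL}
|\tilde\varphi-\varphi|\le\eta,\qquad\|\nabla\tilde\varphi\|\le K,\qquad
\|\nabla^2\tilde\varphi\|\le CK^2/\eta .
\end{equation}
It is obtained by mollifying the $C^{1,1}$ regularization of \citet{lasry1986};
see \citet{attouch1993} for unbounded functions.

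\begin{proof}[Proof of Lemma~\ref{lem:lift}]
In this proof, implied constants depend only on $A$.

\textbf{Change of scale.} Let $\Phi(u)=M\log(1+e^u)$, or $\Phi(u)=e^u$ if
$M=\infty$. This is an increasing bijection from $\R$ to $(0,\infty)$ with
\[
0\le\Phi''\le\Phi',\qquad \tfrac12\min\{M,\Phi\}\le\Phi'\le\min\{M,\Phi\}.
\]
Put $H=\Phi^{-1}(F)$ and $D=\Phi'(H)$. Then $\nabla H=\nabla F/D$ has norm at
most $2A$. Hence $\log(\omega/D)$ is $3A$-Lipschitz, and also $\omega/D\le2A$.
Applying \eqref{eq:LL} to $\log(\omega/D)$ gives a smooth $\rho$ with
\[
\rho\asymp\omega/D,\qquad\|\nabla\rho\|+\|\nabla^2\rho\|\lesssim\rho\lesssim1 .
\]
Since $\nabla^2F=D\nabla^2H+\Phi''(H)\nabla H\nabla H^\top$, we have
$\|\nabla^2H\|\lesssim\rho+\|\nabla H\|$.

\textbf{Construction.} The function
$\varphi=\min\{1,(L_0+\|\nabla F\|)/\omega\}$ is $2A$-Lipschitz. Apply
\eqref{eq:LL} with $\eta=1/8$ and put $\chi=S(4\tilde\varphi-5/2)$. Then
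$\chi=1$ where $\varphi=1$, and $\chi=0$ where $\varphi\le1/2$. Also
$\|\nabla\chi\|+\|\nabla^2\chi\|\lesssim1$. For $(x,q)\in\R^d\times\R$ define
\[
a=\rho(x)\bigl(\sinh q-\chi(x)\tanh q\bigr),\qquad
u=H(x)+\operatorname{arsinh}a,\qquad f=\Phi(u).
\]
At $q=0$ we have $a=0$ and $\nabla a=(0,\rho(1-\chi))$. This proves the claims
about $f(x,0)$ and $\nabla f(x,0)$.

\textbf{Upper bounds.} We have
$|a|+\|\nabla a\|+\|\nabla^2a\|\lesssim\rho\cosh q$ and
$|a|\ge\rho(\cosh q-2)$. Therefore $T:=\sqrt{1+a^2}\asymp1+\rho\cosh q$, and
$\mu:=\rho\cosh q/T$ satisfies $\rho\lesssim\mu\lesssim1$. The gradient and
Hessian of $\operatorname{arsinh}a$ are $\nabla a/T$ and
$\nabla^2a/T-a\nabla a\nabla a^\top/T^3$. Both have norm $\lesssim\mu$. It
follows that
\[
\|\nabla u\|\lesssim1,\qquad
\|\nabla^2u\|\lesssim\mu+\|\nabla H\|\lesssim\mu+\|\nabla u\| .
\]
Consequently $\|\nabla f\|\lesssim M$ and
\[
\|\nabla^2f\|\le\Phi'(u)\bigl(\|\nabla^2u\|+\|\nabla u\|^2\bigr)
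\lesssim\Phi'(u)\mu+\|\nabla f\| .
\]
It remains to show that $\Phi'(u)\mu\lesssim L_0+\|\nabla f\|$.

\textbf{Lower bound on the gradient.} Let $q_0\in(0,1]$ be a small constant
depending on $A$. We compute $\partial_qu=\mu(1-\chi/\cosh^3q)$. If $\chi(x)=0$
or $|q|\ge q_0$, then $\partial_qu\gtrsim\mu$, and we are done.

Otherwise $L_0+\|\nabla F\|\ge\omega/2$ and
$|a|+\|\nabla_xa\|\lesssim\rho q_0$. Then $\Phi'(u)\asymp D$ and
$\mu\lesssim\rho$, so $\Phi'(u)\mu\lesssim\omega$. Moreover,
\[
L_0+\|\nabla f\|\gtrsim L_0+D\|\nabla_xu\|
\ge L_0+\|\nabla F\|-D\|\nabla_xa\|\ge\omega/4
\]
if $q_0$ is small enough, because $D\|\nabla_xa\|\lesssim q_0\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gd}}\label{app:gd}

We first prove a normalized claim.
\begin{quote}
Let $\epsilon\le1/2$, $\Delta\ge1$ and $N\le\Delta/\epsilon^2$. For every
schedule there is a positive $(0,C_2)$-smooth function $f$ on $\R^2$ with
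$\|\nabla f\|\le C_2$, $f(x_0)\le26\Delta$, and $\|\nabla f(x_t)\|\ge2\epsilon$
for all $t<N$. The constant $C_2$ is absolute.
\end{quote}

\textbf{The trajectory.} Call a step $t<N$ \emph{long} if $h_t\ge1$, and
\emph{short} otherwise. Let $\tau_t=\sum_{s<t}h_s$. Let $r(\tau)$ be the
distance from $\tau$ to the union of the intervals $[\tau_t,\tau_{t+1}]$ over
long steps, with $r=\infty$ if there are none. Define
\[
G_t=\max\Bigl\{2\epsilon,\frac1{1+r(\tau_t)}\Bigr\}\le1,\qquad z_0=0,\qquad
z_{t+1}=z_t+h_tG_t .
\]
For a long step, $G_t=G_{t+1}=1$. For a short step,
$|1/G_{t+1}-1/G_t|\le h_t<1$. Hence $G_t$ and $G_{t+1}$ differ by a factor of at
most $2$, and
\[
|\log(G_{t+1}/G_t)|\le h_t\max\{G_t,G_{t+1}\}\le2(z_{t+1}-z_t).
\]

\textbf{The function.} On each nondegenerate interval $[z_t,z_{t+1}]$ put
\[
\log\omega(z)=\log G_t+S\Bigl(\frac{z-z_t}{z_{t+1}-z_t}\Bigr)\log\frac{G_{t+1}}{G_t},
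\]
and extend $\omega$ by constants outside $[0,z_N]$. Then $\omega$ is $C^1$,
$\omega\le1$, and $\log\omega$ is $C$-Lipschitz. Define $F$ by
$F(0)=18+8\epsilon^2N\le26\Delta$ and
\[
F'(z)=-\omega(z)S(z+1)S(z_N+1-z)
+40\sum_{t\text{ long}}S(4(z-z_t))\,S(4(z_{t+1}-z)).
\]
Since $\omega=1$ on long steps, $|F'|+|F''|\lesssim\omega$. Also
$F'(z_t)=-G_t=-\omega(z_t)$.

\textbf{The bound $F\ge1$.} On a long step, $F'\ge-1$ throughout, and $F'=39$ at
distance at least $1/4$ from both ends. So $F$ gains at least $19$ over the step
and never falls more than $1/4$ below its starting value. On a short step, $F$
decreases by at most
\[
2h_tG_t^2\le8\epsilon^2+\frac{2h_t}{(1+r(\tau_t))^2}
\le8\epsilon^2+8\int_{\tau_t}^{\tau_{t+1}}\frac{d\tau}{(1+r(\tau))^2}.
\]
Over a maximal run of short steps the integrals add up to at most $2$. Each run
except the first is preceded by a long step. Beyond $z_N$ the function loses at
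most $1$, and $F\ge F(0)$ on $(-\infty,0]$. Therefore
$F\ge F(0)-17-8\epsilon^2N=1$.

Now apply Lemma~\ref{lem:lift} with $L_0=0$ and $M=1$. The resulting $f$ has
$\nabla f(z_t,0)=(-G_t,0)$, so GD started at $(0,0)$ visits the points
$(z_t,0)$. This proves the claim.

\textbf{General parameters.} Put $\Lambda=\max\{L_1,L_0/M\}$. A
$(0,\Lambda)$-smooth function with $\|\nabla f\|\le M$ is $(L_0,L_1)$-smooth.
Also $L_0+L_1M\le2\Lambda M$, so $M\le2\Lambda\Delta$. Rescale with
$b=C_2/\Lambda$ and $a=bM/(52C_2)$. The claim is then needed for the parameters
\[
\Delta'=\frac{\Delta}{26a}=\frac{2\Lambda\Delta}{M}\ge1,\qquad
\epsilon'=\frac{52C_2\,\epsilon}{M}\le\frac12 .
\]
Since $\Delta'/\epsilon'^2\asymp\Delta(L_0+L_1M)/\epsilon^2$, the first
assertion of the theorem follows.

For the second, let $M$ be the positive solution of $M^2=\Delta(L_0+L_1M)$. Then
$M\ge L_1\Delta$, so $L_0+L_1M\ge\bar L$. Also $M\ge C\epsilon$ because $B$ is
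large. This gives the lower bound $\Omega(B\kappa)$. Conversely, by
Lemma~\ref{lem:local}, the constant step $1/(8\bar L)$ decreases $f$ by at least
$\|\nabla f\|^2/(16\bar L)$ at each iteration. This gives the upper bound
$O(B\kappa)$.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Assume $\inf f=0$ and write $W=\lceil10^6B\rceil$. For large $C_1$, the
parameters satisfy
\begin{equation}\label{eq:small}
h\bar L\le C_1^{-2},\qquad \frac{\sigma^2}{m\epsilon^2}\le\frac1{C_1},\qquad
Nh\sigma^2=\frac{2W\sigma^2}{m\Le}\le\Delta,\qquad
4hL_0^2\le\frac4{m^4h}\le\frac1{4mh}.
\end{equation}
Define the energy $E_t=f(w_t)+\|v_t\|^2/(2h)$. Let $\E_t$ denote expectation
given everything that happens before $\xi_t$ is drawn.

\textbf{One step.} Suppose $E_t\le20\Delta$. Write $g=\nabla f(x_t)$,
$w=w_t$, $v=v_t$ and $w^\circ=w+v-hg$. By Lemma~\ref{lem:local},
$\ell\le160\bar L$ on the ball of radius $1/(2L_1)$ around $w$. Hence
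$h\ell\le1/8$ on that ball. Also $L_1\|v\|\le\sqrt{40h\bar L}\le1/16$, and so
$L_1h\|g\|\le h\ell(x_t)\le1/8$. Thus $x_t$, $w+v$ and $w^\circ$ all lie in the
ball.

Lemma~\ref{lem:local}(a) gives
$\|\nabla f(w+v)-g\|\le2L_0\|v\|+\|g\|/8$, and then
\begin{align*}
f(w^\circ)&\le f(w+v)-h\langle\nabla f(w+v),g\rangle+\tfrac h8\|g\|^2\\
&\le f(w+v)-\tfrac{3h}4\|g\|^2+2hL_0\|v\|\|g\|\\
&\le f(w+v)-\tfrac h2\|g\|^2+4hL_0^2\|v\|^2 .
\end{align*}
Adding $\|v-hg\|^2/(2h)$ and using \eqref{eq:small}, we obtain
\begin{equation}\label{eq:energy}
f(w^\circ)+\frac{\|v-hg\|^2}{2h}\le E_t+\frac{\|v\|^2}{4mh}
+\bigl[f(w+v)-f(w)-\langle g,v\rangle\bigr].
\end{equation}
The bracket has mean zero, because
$\E_t\langle g,v\rangle=\int_0^1\langle\nabla f(w+\xi v),v\rangle\,d\xi$.

To account for the noise, define
\[
Q_t=f(w^\circ)-h\langle\nabla f(w^\circ),e_t\rangle+\ell(w^\circ)h^2\|e_t\|^2,
\qquad \tilde E_{t+1}=Q_t+\frac{\|v_{t+1}\|^2}{2h}.
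\]
By Lemma~\ref{lem:local}(b),
$Q_t\ge f(w^\circ)-\|\nabla f(w^\circ)\|^2/(4\ell(w^\circ))\ge0$. Since
$w_{t+1}=w^\circ-he_t$, Lemma~\ref{lem:local}(a) gives
$E_{t+1}\le\tilde E_{t+1}$ whenever $L_1h\|e_t\|\le1/2$. We have
$d_t=v-hg-he_t$ and $\|v_{t+1}\|^2\le(1-1/m)\|d_t\|^2$. The terms linear in
$e_t$ have mean zero, and the quadratic terms have mean at most $h\sigma^2$. So
\eqref{eq:energy} yields
\begin{equation}\label{eq:drift}
\E_t\Bigl[\tilde E_{t+1}+\frac{\|d_t\|^2}{2mh}\Bigr]
\le E_t+\frac{\|v_t\|^2}{4mh}+h\sigma^2 .
\end{equation}

\textbf{Stopping.} Put $\tilde E_0=E_0\le\Delta$. Let $\tau$ be the first
$t\ge1$ with $\tilde E_t>20\Delta$, or $L_1h\|e_{t-1}\|>1/2$, or $t=N$. For
$t<\tau$ we have $E_t\le\tilde E_t\le20\Delta$. Sum \eqref{eq:drift} over
$t<\tau$, and use $v_0=0$ and $\|v_t\|\le\|d_{t-1}\|$. This gives
\[
\E\tilde E_\tau+\frac1{4mh}\,\E\sum_{t<\tau}\|d_t\|^2
\le\Delta+Nh\sigma^2\le2\Delta .
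\]
By Markov's inequality, each of the events $\tilde E_\tau>20\Delta$ and
$\sum_{t<\tau}\|d_t\|^2>80mh\Delta$ has probability at most $1/10$. The
probability that $L_1h\|e_t\|>1/2$ for some $t<N$ is at most
$4NL_1^2h^2\sigma^2\le4h\bar L\le4/C_1^2$. Outside these three events,
\begin{equation}\label{eq:path}
\tau=N\qquad\text{and}\qquad\sum_{t<N}\|d_t\|^2\le80mh\Delta .
\end{equation}

\textbf{Choosing a block.} Split the run into $W$ blocks of $2m$ steps. Let
$\gamma_i=\min\{i,2m-i\}/m^2$ for $0\le i\le2m$. These weights sum to $1$. For
the block starting at time $s$, put
\[
D=\sum_{i=0}^{2m-1}\|d_{s+i}\|,\qquad
\bar e=\sum_{i=1}^{2m-1}\gamma_ie_{s+i}.
\]
Under \eqref{eq:path}, the sum of $D^2$ over all blocks is at most
$160m^2h\Delta=160\Delta/\Le$. So at most $160\cdot1024\,B<W/2$ blocks have
$D>\epsilon/(32\Le)$.

Next, $\E\|\bar e\|^2\le\sigma^2/m$, so each block has $\|\bar e\|>\epsilon/2$
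with probability at most $4/C_1$. With probability at least $1-8/C_1$, this
happens in fewer than $W/2$ blocks. Altogether, with probability at least $2/3$,
some block satisfies both $D\le\epsilon/(32\Le)$ and $\|\bar e\|\le\epsilon/2$.

\textbf{That block contains an $\epsilon$-stationary point.} We have
$hg_t=\beta d_{t-1}-d_t$ for $t\ge1$, and
$|\beta\gamma_{i+1}-\gamma_i|\le2/m^2$. Summation by parts gives
\begin{equation}\label{eq:avg}
\Bigl\|\sum_{i=1}^{2m-1}\gamma_i\nabla f(x_{s+i})\Bigr\|
\le\frac{2D}{m^2h}+\|\bar e\|=2\Le D+\|\bar e\|\le\frac{9\epsilon}{16}.
\end{equation}
The points $x_{s+i}$, $1\le i<2m$, lie within $2D$ of $w_s$. Hence they lie
within $\epsilon/(8\Le)\le1/(8L_1)$ of one another. Suppose that
$G=\|\nabla f(x_{s+1})\|>\epsilon$. Then $\ell(x_{s+1})\le\Le G/\epsilon$, and
Lemma~\ref{lem:local}(a) gives
$\|\nabla f(x_{s+i})-\nabla f(x_{s+1})\|\le G/4$. The left side of
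\eqref{eq:avg} is then at least $3G/4>9\epsilon/16$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

If $\kappa$ is bounded by an absolute constant, Theorem~\ref{thm:known} applies.
So assume that $\kappa$ is large. It suffices to build an instance for the
parameters $(CL_0,CL_1,C\Delta,\epsilon)$, because dividing $L_0$, $L_1$ and
$\Delta$ by $C$ changes $B$ and $\kappa$ only by constant factors. After
rescaling, we may assume
\[
L_1=1,\qquad L_0+\epsilon=1,\qquad n:=\sqrt\Delta\ge4 .
\]
Then $n\asymp\sqrt\kappa$ and $B=n^2/\epsilon^2$.

Write the method in the form \eqref{eq:conic}, with
$h_{t,s}=\sum_{r=s}^{t-1}p_{r,s}$. Define its growth factors by
\[
P_t=1+\sum_{s<t}h_{t,s}P_s .
\]
For a momentum method, $P_t$ is nondecreasing in $t$. Set $J=\lceil B\rceil$ and
$N=\lfloor Jn/16\rfloor$.

\subsection{The instance}\label{app:instance}

Let $R_k=4^kn$ for $k\ge0$. Draw $a_k$ uniformly from $[2R_k,3R_k]$, and draw
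$\log_2\theta$ uniformly from $[-J,0]$. All draws are independent of one another
and of the method. Define the bumps
\[
\phi_k(r)=\frac{R_k^2}{\cosh r}\;S\Bigl(\frac{R_k^2}{\cosh r}-1\Bigr).
\]
Each $\phi_k$ is smooth, nondecreasing on $(-\infty,0]$, and zero for
$|r|\ge b_k:=\log(2R_k^2)$. Note that $b_k\le R_k$. Moreover,
\[
|\phi_k'|\lesssim1+\phi_k,\qquad \int\phi_k\le\pi R_k^2,\qquad
\phi_k\ge R_k^2/2\ \text{ on }[0,1].
\]
Put
\[
\omega(z)=1+\sum_k\phi_k(z-a_k),\qquad \Psi(z)=z+\sum_k\phi_k(z-a_k).
\]
The $k$th summand is supported in $[R_k,R_{k+1}]$. Define $V(z)=e^{-z^2/2}-1$
for $z<0$, and
\[
V(z)=-\int_0^z\Psi+256\sum_kR_k^2\,S(z-a_k)\qquad\text{for }z\ge0 .
\]
Then $V\in C^2$. We call the interval $(a_k,a_k+1)$ \emph{wall} $k$. For $z\ge0$
outside the walls, $V'(z)=-\Psi(z)$.

Let $U$ be a fixed compactly supported $C^2$ function with $U(y)=-y^2/2$ on
$[0,2]$, and let $\lambda=3\epsilon$. On $\R^{J+2}$ define
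\[
F(y_0,\dots,y_J,z)=C_3n^2+\sum_{j=0}^J\lambda^2U(y_j/\lambda)+V(z).
\]
The starting point is $y_j=\lambda2^{-j}$, $z=\theta$.

We check the hypotheses of Lemma~\ref{lem:lift} with $M=\infty$. We use only the
following properties of $U$ and $J$:
\begin{equation}\label{eq:U}
|U'|+|U''|\lesssim1,\qquad U\le0\text{ on }[0,1],\qquad
(J+1)\bigl(1+\sup(-U)\bigr)\lesssim B .
\end{equation}
By \eqref{eq:U}, the sum over $j$ is at least $-Cn^2$. Its gradient has norm
$\lesssim n$, and its Hessian has norm $\lesssim1$.

For $0\le z\le R_{k+1}$,
\[
\int_0^z\Psi\le8R_k^2+\pi\sum_{i\le k}R_i^2\le12R_k^2 .
\]
If $k\ge1$ and $z\ge R_k$, wall $k-1$ has contributed $16R_k^2$ to $V$. So for a
large absolute constant $C_3$ we have $F\ge n^2$ everywhere, and $F\ge R_k^2$
when $z\in[R_k,R_{k+1}]$. On that interval $\omega+|V'|\lesssim R_k^2$, and for
$z\le R_0$ we have $\omega+|V'|\lesssim n$. Therefore
$\omega+\|\nabla F\|\lesssim F$. The properties of $\phi_k$ show that
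$\log\omega$ is $C$-Lipschitz and that $\|\nabla^2F\|\lesssim\omega$.

Lemma~\ref{lem:lift} now gives a positive $(CL_0,C)$-smooth function $f$. We
start its extra coordinate at $0$. The initial gap is then at most
$C_3n^2=C_3\Delta$.

Consider a point with $\|\nabla F\|>\epsilon$ and with $z\ge0$ outside the
walls. If $\omega(z)=1$, then $L_0+\|\nabla F\|\ge1=\omega$. If $\omega(z)>1$,
then $z\ge1$ and $\|\nabla F\|\ge\Psi(z)\ge\omega$. In both cases
$\nabla f=(\nabla F,0)$ there. It therefore suffices to prove the following
statement for the method run on $F$:
\begin{equation}\label{eq:goal}
\text{for all }t<N,\quad z_t\ge0\text{ lies outside the walls and }
\|\nabla F\|>\epsilon\text{ at iterate }t.
\end{equation}
Indeed, by induction the run on $f$ is then the same, with extra coordinate $0$.
If \eqref{eq:goal} has probability at least $3/4$ over both the instance and the
method, then it has probability at least $3/4$ for some fixed instance.

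\subsection{The gradient stays large}

Since $F$ is separable, the coordinates evolve independently. Define
\[
z_t=\theta+\sum_{s<t}h_{t,s}\Psi(z_s).
\]
This is the true last coordinate as long as it has avoided the walls. The
sequence $z_t$ is nondecreasing, and $z_t\ge\theta P_t$ because $\Psi(z)\ge z$.
Suppose that it avoids the walls for all $t<N$, and fix $t<N$.

If $P_t>2^J$, then $|V'(z_t)|\ge\theta P_t>1\ge\epsilon$. If $P_t\le2^J$, let
$j=\lfloor\log_2P_t\rfloor$. Then $2^{-j}P_s<2$ for all $s\le t$. By induction,
coordinate $y_j$ equals $\lambda2^{-j}P_s$ at each time $s\le t$. At time $t$
the corresponding partial derivative has absolute value
$\lambda2^{-j}P_t\ge3\epsilon$. So \eqref{eq:goal} holds.

\subsection{The walls are avoided}

Fix $k$, and let $I_k=\{t<N:\ n<\theta P_t\le R_{k+1}\}$. Since $\log_2\theta$
is uniform on an interval of length $J$, we have $\E|I_k|\le(2k+2)N/J$.

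Condition on the coefficients, on $\theta$, and on $a_i$ for $i\ne k$. This
determines $I_k$. For $a\in[2R_k,3R_k]$, let $\bar z_t(a)$ be defined like $z_t$
but with $\Psi$ replaced by
\[
\bar\Psi_a(z)=\begin{cases}\Psi(z),&z\le R_k,\\
z+\phi_k(\min\{z-a,0\}),&z>R_k.\end{cases}
\]
Up to and including the first time that it exceeds $R_k$, this sequence does not
depend on $a$. Afterwards it stays above $R_k$, where $\bar\Psi_a(z)$ is
nondecreasing in $z$ and nonincreasing in $a$. Since $h_{t,s}\ge0$, induction
shows that $\bar z_t(a)$ is nonincreasing in $a$. Hence, for each $t$, the set
\[
\{a:\ 0<\bar z_t(a)-a<1\}
\]
has diameter at most $1$. It contains $a_k$ with probability at most $1/R_k$.

Suppose that some $z_t$ with $t<N$ lies in wall $k$. Take the first $t$ with
$z_t>a_k$. By monotonicity this $z_t$ lies in wall $k$. Since
$\bar\Psi_{a_k}=\Psi$ on $[0,a_k]$, we have $z_t=\bar z_t(a_k)$. We claim that
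$t\in I_k$. First, $\theta P_t\le z_t\le R_{k+1}$. Second, if $\theta P_t\le n$,
then $\theta P_s\le n$ for all $s\le t$. As $\Psi(z)=z$ on $[0,n]$, this would
give $z_t=\theta P_t\le n$, which is false.

A union bound now shows that some wall is hit with probability at most
\[
\sum_{k\ge0}\frac{\E|I_k|}{R_k}\le\frac N{Jn}\sum_{k\ge0}\frac{2k+2}{4^k}
=\frac{32N}{9Jn}<\frac14 .
\]
Thus \eqref{eq:goal} has probability at least $3/4$. Since
$N\asymp B\sqrt\kappa$, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:conic}}\label{app:conic}

We keep the normalization of Appendix~\ref{app:lower} and the instance of
Appendix~\ref{app:instance}, with new choices of $J$, $N$ and $U$. The factors
$P_t$ need no longer be monotone. Let
\[
J=\lceil B/\log B\rceil,\qquad N=\lfloor cJn/\log n\rfloor,\qquad R=16N(J+1).
\]
We may assume $N\ge1$. Draw $\alpha$ uniformly from $[1,2]$, independently of
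everything else, and put
\[
U(y)=-\tfrac12\log(1+y^2)+\sum_{k\ge0}S(|y|-2^k\alpha R).
\]
If $2^{k+1}R\le|y|\le2^{k+2}R$, the sum is at least $k$, and
$\frac12\log(1+y^2)\le k+\log(8R)$. Hence $U\ge-\log(8R)$ everywhere. Since
$n\le\sqrt B$, we have $\log(8R)\lesssim\log B$, so \eqref{eq:U} holds. It
remains to prove that \eqref{eq:goal} has probability at least $3/4$.

\textbf{Reference trajectories.} Let $\psi(y)=y/(1+y^2)$. For $\delta>0$ define
\[
Y_t(\delta)=\delta+\sum_{s<t}h_{t,s}\,\psi(Y_s(\delta)).
\]
These numbers and the factors $P_t$ do not depend on $\alpha$, $\theta$ or the
$a_k$.

A fixed positive number lies in one of the intervals
$(2^k\alpha R,\,2^k\alpha R+1)$ with probability at most $2/R$. So, with
probability at least $7/8$, none of the numbers $Y_t(2^{-j})$ with $t<N$ and
$j\le J$ does. In that case coordinate $y_j$ equals $\lambda Y_t(2^{-j})$ at
each time $t<N$. The corresponding partial derivative is
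$-\lambda\psi(Y_t(2^{-j}))$.

On the $\log_2$ scale, the interval $[a_k-b_k,a_k+b_k]$ has length at most
$3b_k/R_k$. So some $\theta P_t$ with $t<N$ lies in one of these intervals with
probability at most
\[
\frac NJ\sum_{k\ge0}\frac{3b_k}{R_k}\lesssim\frac{N\log n}{Jn}.
\]
This is at most $1/8$ when $c$ is small. If it does not happen, then for all
$t<N$ the last coordinate equals $\theta P_t$ and lies outside the walls, and
$V'(\theta P_t)=-\theta P_t$.

\textbf{The gradient stays large.} Assume that both good events occur, and fix
$t<N$. If $P_t>2^J$, then $\theta P_t>1\ge\epsilon$, as before.

Suppose that $P_t\le2^J$. Since $0\le\psi(y)\le y$ for $y\ge0$, we have
$\delta\le Y_t(\delta)\le\delta P_t$. In particular,
$Y_t(2^{-J})\le1\le Y_t(1)$. Next, $|y\psi'(y)/\psi(y)|\le1$, so $\psi$ does not
expand ratios. Since $h_{t,s}\ge0$, induction on $t$ gives
\[
\tfrac12\le Y_t(\delta)/Y_t(\delta/2)\le2 .
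\]
(This is non-expansiveness in the metric of \citealp{thompson1963}.) The largest
$j\le J$ with $Y_t(2^{-j})\ge1$ therefore has $Y_t(2^{-j})\in[1,2]$. On $[1,2]$
we have $\psi\ge2/5$, so the partial derivative in $y_j$ has absolute value at
least $6\epsilon/5$.

Thus \eqref{eq:goal} has probability at least $3/4$, with $N$ of order
$B\sqrt\kappa/(\log B\cdot\log(2+\kappa))$.\qed

\end{document}
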